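\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbf{R}}
\def\Cx{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\M{\mathcal{M}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}

\title[Relative equilibria of oblate bodies]{Finiteness of Relative Equilibria for Any Number of Oblate Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smale's sixth problem asks whether $N$ point masses, or equivalently $N$ spherical bodies, have finitely many relative equilibria. For arbitrary positive masses this has been proved only for $N\le 6$. We show that the answer is yes for every $N$ and all positive masses as soon as two of the spheres are flattened, however slightly, into oblate spheroids. The attraction is the exact Newtonian one and no parameter is assumed to be generic. For homogeneous bodies the number of relative equilibria is bounded in terms of $N$ alone. We also show that a single non-spherical body is enough if it has two spheroidal lobes, or if its figure is generic. The case in which all the bodies are spheres remains open.
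\end{abstract}

\maketitle

\section{Introduction}

We study the relative equilibria of $N$ extended bodies that attract each other by Newton's law. By a \emph{spheroid} we mean a homogeneous solid of positive mass which is a horizontal translate of
$$ \frac{x_1^2+x_2^2}{a^2}+\frac{x_3^2}{b^2}\le 1, \qquad a\ge b>0 .$$
Its \emph{focal radius} is $c=\sqrt{a^2-b^2}$. A \emph{layered spheroid} is a body whose density is the sum of the densities of finitely many concentric spheroids, its \emph{layers}. It is \emph{flattened} if some layer has $c>0$. Examples are a homogeneous ball, the Maclaurin figure of a spinning fluid \cite{Chandra}, and an oblate planet with a dense core.

Suppose that $N$ layered spheroids have masses $m_i$ and centers $q_i\in\R^2$, and that no two of them touch. By symmetry they exert no torques on each other. Their spins therefore play no role, and the centers move according to
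$$ m_i\ddot q_i=\frac{\partial U}{\partial q_i}, \qquad U=\sum_{i<j}\iint\frac{dm_i(x)\,dm_j(y)}{|x-y|} .$$
If no body is flattened then $U=\sum m_im_j/r_{i,j}$, where $r_{i,j}=|q_i-q_j|$, and this is the usual planar $N$-body problem.

A configuration is a \emph{relative equilibrium} with angular velocity $\omega>0$ if
\begin{equation}\label{re}
\omega^2m_iq_i+\frac{\partial U}{\partial q_i}=0, \qquad i=1,\dots,N .
\end{equation}
Summing these equations shows that the center of mass is at the origin. For point masses the solutions are the planar central configurations, which are counted up to rotation and scaling. In general $U$ is not homogeneous, so we fix the scale by prescribing one of three quantities: $\omega$, the moment of inertia $I=\sum m_i|q_i|^2$, or the orbital angular momentum $J=I\omega$.

Chazy \cite{Chazy}, Wintner \cite{Wintner} and Smale \cite{Smale} asked whether positive point masses always have finitely many relative equilibria. The three-body case goes back to Euler and Lagrange. Hampton and Moeckel \cite{HM} settled four bodies, and Albouy and Kaloshin \cite{AK} settled five bodies outside a set of masses of codimension two. Deng and Hampton \cite{DH} proved finiteness of the equilateral pentagonal configurations for all positive masses and a range of rational exponents of the potential. They noted that their algebraic approach does not reach real exponents. Recent preprints treat all positive masses for five bodies \cite{CT,LL5,T5} and, by a very large computation, for six \cite{T6}. For general $N$, finiteness is now known for generic masses \cite{LL}. Roberts \cite{Roberts} showed that it can fail if one mass is negative.

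For extended bodies, Moeckel \cite{Moeckel} has counted relative equilibria of two rigid bodies, and triangular configurations of three oblate bodies are studied in \cite{BCGGL} with a truncated potential. We know of no earlier finiteness theorem for an arbitrary number of such bodies.

Our main result, Theorem \ref{main}, gives finiteness for every $N$ and all positive masses when at least two bodies are flattened. The potential then contains arcsines. An argument of Ax \cite{Ax} separates these from the algebraic terms along any curve of solutions, and the resulting identity is a sum of squares. Theorems \ref{composite} and \ref{generic} need only one non-spherical body. We do not solve Smale's problem itself, since the arcsines disappear when all the bodies are spheres.

\section{Equations for Relative Equilibria of Spheroids}

For each of the three ways of fixing the scale, the solutions of (\ref{re}) are the critical points of a function $\Phi$, namely
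\begin{equation}\label{Phi}
U+\frac{\omega^2}{2}I, \qquad\quad U+\frac{\omega^2}{2}(I-I_0), \qquad\quad U-\frac{J^2}{2I}.
\end{equation}
In the second function $I_0$ is the prescribed moment of inertia and $\omega>0$ is an additional variable.

The potential $U$ is a sum over the pairs of layers that belong to different bodies. So we consider two spheroids of unit mass, with equatorial radii $a_1,a_2$ and focal radii $c_1,c_2$. Let $W(r)$ be their mutual potential when their centers are at distance $r>a_1+a_2$. The first lemma is a form of the classical fact that a spheroid attracts like a segment of imaginary length on its axis. Let $\nu$ be the probability measure $\frac34(1-s^2)\,ds$ on $[-1,1]$.

\begin{lem}\label{segment}
For $r>a_1+a_2$,
$$ W(r)=\iint\frac{d\nu(s)\,d\nu(t)}{\sqrt{r^2-(c_1s+c_2t)^2}} .$$
\end{lem}

\begin{proof}
A coordinate of a uniformly distributed point of the unit ball has law $\nu$. Hence, over a spheroid centered at the origin, the mean of $(k\cdot x)^n$ is zero for odd $n$, and for even $n$ it is
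$$ (a^2k_1^2+a^2k_2^2+b^2k_3^2)^{n/2}\int s^n\,d\nu(s) .$$
This is a polynomial identity, so it holds for $k\in\Cx^3$. If $k\cdot k=0$, the expression in parentheses is $-c^2k_3^2$, and the mean is $\int(\mathrm{i}ck_3s)^n\,d\nu(s)$ for every $n$.

Now let $x$ and $y$ be independent uniform points of the two spheroids, both centered at the origin. By the binomial theorem and the symmetry of $\nu$, the mean of $h(x-y)$ is
\begin{equation}\label{mean}
\iint h\bigl(0,0,\mathrm{i}(c_1s+c_2t)\bigr)\,d\nu(s)\,d\nu(t)
\end{equation}
whenever $h(x)=(k\cdot x)^n$ with $k\cdot k=0$. Such functions span the harmonic polynomials.

Take $h(x)=((r+x_1)^2+x_2^2+x_3^2)^{-1/2}$. The homogeneous parts of its Taylor series at $0$ are harmonic, and their sum converges uniformly on the complex ball of radius $r/3$. So (\ref{mean}) gives the formula for $r>3(a_1+a_2)$. Both sides are analytic for $r>a_1+a_2$, and the lemma follows.
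\end{proof}

We call a function on an open subset of $\R^d$ \emph{radical} if it is a complex polynomial in the coordinates and in finitely many functions $Q^{\pm1/2}$, where each $Q$ is a rational function that is regular and positive on the set. For example, $r_{i,j}$, $1/r_{i,j}$ and $1/I$ are radical. If $c_1=c_2=0$ then $W=1/r$ is radical. In the other cases we need to know the part of $W$ that is not.

\begin{lem}\label{closed}
If $c_1$ and $c_2$ are not both zero, then
\begin{equation}\label{W}
W(r)=R(r)+\sum_\sigma(A_\sigma-B_\sigma r^2)\arcsin\frac{c_\sigma}{r},
\end{equation}
where $R$ is radical, the sum has one or two terms, and $A_\sigma$, $B_\sigma$ and $c_\sigma\in[0,c_1+c_2]$ are real constants such that
\begin{equation}\label{pos}
\sum_\sigma\frac{B_\sigma c_\sigma}{\sqrt{r^2-c_\sigma^2}}>0 \qquad\text{for all } r>c_1+c_2 .
\end{equation}
\end{lem}

\begin{proof}
Assume $c_1\ge c_2$. By Lemma \ref{segment},
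$$W(r)=2\int_0^{c_1+c_2}\frac{f(u)\,du}{\sqrt{r^2-u^2}},$$
where $f$ is the density of $c_1s+c_2t$. We have
$$ \int_0^c\frac{du}{\sqrt{r^2-u^2}}=\arcsin\frac cr, \qquad
\int_0^c\frac{u^2\,du}{\sqrt{r^2-u^2}}=\frac{r^2}{2}\arcsin\frac cr-\frac c2\sqrt{r^2-c^2}. $$
The corresponding integral of an odd power of $u$ is a polynomial in $r$ and $\sqrt{r^2-c^2}$.

For $c>0$ the density of $cs$ is $f_c(u)=\frac{3}{4c^3}(c^2-u^2)$ on $[-c,c]$. If $c_2=0$ we obtain the familiar formula
$$ W(r)=\frac{3}{4c_1^3}\left[(2c_1^2-r^2)\arcsin\frac{c_1}{r}+c_1\sqrt{r^2-c_1^2}\right]. $$
This has the required form, with a single term and $B=3/(4c_1^3)>0$.

Now let $c_2>0$, so that $f=f_{c_1}*f_{c_2}$. Put $T_n(y)=\max(y,0)^n/n!$. Then $T_j*T_k=T_{j+k+1}$ and
$$ f_c(u)=\frac{3}{2c^3}\sum_{\epsilon=\pm1}(cT_1-\epsilon T_2)(\epsilon c-u). $$
Therefore
$$ f(u)=\frac{9}{4c_1^3c_2^3}\sum_{\epsilon,\sigma=\pm1}\bigl(c_1c_2T_3-(\sigma c_1+\epsilon c_2)T_4+\epsilon\sigma T_5\bigr)(\epsilon c_1+\sigma c_2-u). $$
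For $u\ge0$ the terms with $\epsilon=-1$ vanish. Write $c_\pm=c_1\pm c_2$. The term with $\epsilon=1$ and given $\sigma=\pm$ vanishes for $u\ge c_\sigma$, and on $[0,c_\sigma]$ it is the polynomial
$$ \frac{c_1c_2}{6}(c_\sigma-u)^3-\frac{\sigma c_\sigma}{24}(c_\sigma-u)^4+\frac{\sigma}{120}(c_\sigma-u)^5 .$$
Here the coefficient of $u^4$ is zero, and the coefficient of $u^2$ is
$$ \frac{c_1c_2c_\sigma}{2}-\frac{\sigma c_\sigma^3}{6}=-\frac{\sigma c_1^3+c_2^3}{6}. $$
Integrating gives (\ref{W}) with
$$ B_\pm=\frac38\left(\frac1{c_1^3}\pm\frac1{c_2^3}\right). $$
Since $B_+>|B_-|$ and $c_+>c_-\ge0$, the inequality (\ref{pos}) holds.
\end{proof}

\section{Finiteness results}

Let $\M$ be the field of germs of meromorphic functions of $t$ at $t=0$. By a derivation we mean any $\Cx$-linear map $\delta:\M\to\M$ that satisfies the Leibniz rule. One example is $D=d/dt$, but there are many others. Indeed, in characteristic zero a derivation of a subfield always extends to the whole field.

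Every derivation obeys the chain rule for rational functions and square roots. So if $G$ is radical and $y(t)$ is an analytic arc in its domain, then
\begin{equation}\label{chain}
\delta\bigl(G(y)\bigr)=\nabla G(y)\cdot\delta y .
\end{equation}
A derivation need not obey the chain rule for the exponential. For a holomorphic germ $\beta$ we measure the failure by
$$ \theta_\beta(\delta)=\delta\beta-\frac{\delta(e^{\mathrm{i}\beta})}{\mathrm{i}e^{\mathrm{i}\beta}} .$$
This is additive in $\beta$, it vanishes for constant $\beta$, and $\theta_\beta(D)=0$.

The next lemma is the central step in Ax's proof of Schanuel's conjecture for power series \cite{Ax}; see also \cite{Rosenlicht}. We include the argument for completeness.

\begin{lem}[Ax]\label{ax}
Let $\beta_1,\dots,\beta_k$ be holomorphic germs that are linearly independent over $\Q$ modulo constants. If $f_1,\dots,f_k\in\M$ satisfy $\sum f_l\,\theta_{\beta_l}(\delta)=0$ for every derivation $\delta$, then all the $f_l$ are zero.
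\end{lem}

\begin{proof}
Otherwise choose a nontrivial relation with as few nonzero coefficients as possible, one of them equal to $1$. A direct calculation gives
$$ \theta_\beta([D,\delta])=D\bigl(\theta_\beta(\delta)\bigr)-\delta\bigl(\theta_\beta(D)\bigr)=D\bigl(\theta_\beta(\delta)\bigr). $$
Apply $D$ to the relation for $\delta$ and subtract the relation for $[D,\delta]$. The result is the shorter relation $\sum (Df_l)\,\theta_{\beta_l}(\delta)=0$. Hence all the $f_l$ are constants.

Write $f_l=\sum_{s=1}^p n_{l,s}\gamma_s$, where the $n_{l,s}$ are integers and the $\gamma_s\in\Cx$ are linearly independent over $\Q$. Put $z_s=\exp(\mathrm{i}\sum_l n_{l,s}\beta_l)$ and $v=\mathrm{i}\sum f_l\beta_l$. The relation becomes
$$ \sum_s\gamma_s\frac{\delta z_s}{z_s}=\delta v \qquad\text{for every }\delta .$$
By the independence of the $\beta_l$, some $z_s$ is not constant, say $z_1$. Complete $z_1$ to a transcendence basis of $K=\Cx(z_1,\dots,z_p,v)$ over $\Cx$, and let $K_0$ be generated over $\Cx$ by the other elements of the basis. Then $K$ is a function field of one variable over $K_0$. Its $K_0$-derivations extend to $\M$, so $\sum\gamma_s\,dz_s/z_s=dv$ as differentials of $K/K_0$. Taking residues at a zero of $z_1$ gives $\sum\gamma_s\operatorname{ord}z_s=0$ with $\operatorname{ord}z_1>0$. This contradicts the independence of the $\gamma_s$.
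\end{proof}

We now apply this to a curve of critical points. The curve is not assumed to be algebraic.

\begin{lem}\label{identity}
On an open subset of $\R^d$ let $\Phi=G+\sum_n P_n\alpha_n$ be a finite sum, where the $\alpha_n$ are real analytic and the functions $G$, $P_n$ and $\exp(\mathrm{i}\alpha_n)$ are radical. Then along any analytic arc $y(t)$ of critical points of $\Phi$,
$$ \sum_n\frac{dP_n}{dt}\,\frac{d\alpha_n}{dt}=0 .$$
\end{lem}

\begin{proof}
We regard all functions, restricted to the arc, as elements of $\M$. Applying (\ref{chain}) to $\exp(\mathrm{i}\alpha_n)$ gives
$$ \delta\alpha_n=\nabla\alpha_n(y)\cdot\delta y+\theta_{\alpha_n}(\delta). $$
Applying it also to $G$ and the $P_n$, we get
$$ \delta\Phi=\nabla\Phi(y)\cdot\delta y+\sum_nP_n\,\theta_{\alpha_n}(\delta). $$
On the arc $\nabla\Phi=0$. In particular $\Phi$ is constant there, so $\delta\Phi=0$. Thus $\sum P_n\,\theta_{\alpha_n}(\delta)=0$ for every $\delta$.

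The germs $\alpha_n$, taken modulo constants, generate a free abelian group. Let $\beta_1,\dots,\beta_k$ represent a basis, so that
$$\alpha_n=\sum_l b_{n,l}\beta_l+\text{const}$$
with integers $b_{n,l}$. Then $\theta_{\alpha_n}=\sum_l b_{n,l}\theta_{\beta_l}$, and Lemma \ref{ax} shows that $\sum_n b_{n,l}P_n=0$ for each $l$. Consequently
\[ \sum_n(DP_n)(D\alpha_n)=\sum_l D\Bigl(\sum_n b_{n,l}P_n\Bigr)D\beta_l=0 . \qedhere \]
\end{proof}

To pass from arcs to finiteness we use the o-minimal structure $\R_{\rm an}$ \cite{vdD,vdDM}. Its \emph{definable} sets are generated, by Boolean operations and projections, from the semialgebraic sets and the graphs of analytic functions restricted to compact boxes. We need the following standard facts.

\begin{enumerate}
\item A definable set is a finite union of connected analytic submanifolds. These can be chosen so that a given definable map is analytic and of constant rank on each.
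\item In a definable family of finite sets, the cardinalities are bounded.
\item Dimension does not increase under definable maps or under closure. If a definable map has image of dimension at most $p$ and fibers of dimension at most $p'$, its domain has dimension at most $p+p'$.
\end{enumerate}

The function $\arcsin y=2\arctan\bigl(y/(1+\sqrt{1-y^2})\bigr)$ is definable on $[0,1]$. By the formulas in the proof of Lemma \ref{closed}, $W$ is therefore a definable function of $(r,c_1,c_2)$.

\begin{thm}\label{main}
Consider $N\ge2$ layered spheroids with arbitrary positive masses and arbitrary radii, and fix any positive value of $\omega$, of $I$, or of $J$.
\begin{enumerate}
\item[(a)] If body $i$ is flattened, then each distance $r_{i,j}$ takes only finitely many values on the set of relative equilibria.
\item[(b)] If at least two bodies are flattened, there are finitely many relative equilibria up to rotation. Their number is bounded by a constant that depends only on the total number of layers.
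\end{enumerate}
\end{thm}

\begin{proof}
Let $\Phi$ be the appropriate function in (\ref{Phi}). By Lemma \ref{closed} it has the form required in Lemma \ref{identity}. Each term $P_n\alpha_n$ comes from a layer of some body $i$ and a layer of another body $j$. If these layers have masses $\mu$ and $\mu'$, then
$$ P_n=\mu\mu'(A_\sigma-B_\sigma r_{i,j}^2), \qquad \alpha_n=\arcsin\frac{c_\sigma}{r_{i,j}},$$
and
$$\exp(\mathrm{i}\alpha_n)=\frac{\sqrt{r_{i,j}^2-c_\sigma^2}+\mathrm{i}c_\sigma}{r_{i,j}} $$
is radical. Along any arc,
$$ \frac{dP_n}{dt}\,\frac{d\alpha_n}{dt}=\frac{2\mu\mu'B_\sigma c_\sigma}{\sqrt{r_{i,j}^2-c_\sigma^2}}\left(\frac{dr_{i,j}}{dt}\right)^2 .$$
So along an analytic arc of relative equilibria, Lemma \ref{identity} gives
\begin{equation}\label{squares}
\sum_{i<j}w_{i,j}\left(\frac{dr_{i,j}}{dt}\right)^2=0 .
\end{equation}
By (\ref{pos}) and the positivity of the masses, $w_{i,j}>0$ if body $i$ or body $j$ is flattened. Otherwise $w_{i,j}=0$.

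Hence every distance to a flattened body is constant on such an arc. The critical set of $\Phi$ is definable, so it is a finite union of connected analytic submanifolds, and these distances are constant on each of them. This proves (a).

Now suppose that bodies $1$ and $2$ are flattened. By (a) there are finitely many possibilities for $r_{1,2}$ and for the distances $r_{1,j}$, $r_{2,j}$ with $j\ge3$. Once $q_1$ and $q_2$ are placed, these distances leave at most two positions for each $q_j$. The center of mass is at the origin, so there are finitely many configurations up to rotation.

Finally, normalize the rotation by making $q_2-q_1$ point along the positive first axis. For a given number of layers in each body, the sets of normalized relative equilibria form a definable family. Its parameters are the masses, the radii and the prescribed value. The members are finite, so their cardinalities are bounded.
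\end{proof}

\section{The composite case}

The layers of a body do not have to be concentric. By a \emph{composite body} we mean a rigid body whose density is the sum of the densities of finitely many spheroids, with centers anywhere in the horizontal plane. This includes dumbbells, any planar cluster of spheres, and a planet with a displaced core.

We identify a configuration of composite bodies with the list of the centers of all their layers, and again require that different bodies do not touch. Now there are torques about the vertical, and in a relative equilibrium the whole system turns as one rigid body. The relative equilibria are still the critical points of the functions (\ref{Phi}), with respect to both positions and orientations. Here $I$ is the total moment of inertia about the vertical axis through the origin. Up to an additive constant it is $\sum\mu|x|^2$, summed over the layers, where $\mu$ is the mass of a layer and $x$ is its center.

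\begin{thm}\label{composite}
Consider any number of composite bodies. Suppose there are two layers with positive focal radii which either belong to different bodies, or belong to the same body and have different centers. Then for each positive value of $\omega$, of $I$, or of $J$, there are finitely many relative equilibria up to rotation.
\end{thm}

\begin{proof}
Near a given configuration, describe each body by the position of its center of mass and by $\tau=\tan(\varphi/2)$, where $\varphi$ is the angle through which it has turned. We omit $\tau$ if the layers of the body are concentric. The centers of the layers are rational functions of these coordinates, with denominators $1+\tau^2$. So Lemma \ref{identity} applies as before.

We obtain (\ref{squares}), with the sum now taken over pairs of layers in different bodies. Distances within a body are constant by rigidity. Thus along an analytic arc of relative equilibria, every center stays at constant distances from the centers of the two given layers. Those two centers are distinct, and the proof ends as for Theorem \ref{main}.
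\end{proof}

In particular, one body with two oblate lobes, together with any number of spherical satellites of any masses, has finitely many planar relative equilibria for each angular velocity.

\section{General figures in space}

We now drop all symmetry assumptions on one body and take the others to be spheres. Relative equilibria then need not be planar. We show that for almost every figure of this body, finiteness holds for all masses of the others at once. The idea is the familiar one that non-isolated critical points have infinite codimension \cite{Tougeron}; a related genericity result for Saari's conjecture is in \cite{SS}. The point here is that it suffices to move mass inside one body, without changing the law of attraction.

Fix a rigid body contained in a compact subset of the ball $|x|<R$, whose density is bounded below by a positive constant on a small ball $|x|<\varepsilon$. We work in its frame. There are $N$ satellites, which are point masses $m_j$ at distinct positions $q_j\in\R^3$ with $|q_j|>R$.

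Let $H_L$ be the space of real harmonic polynomials whose terms have degrees between $3$ and $L$. For $h\in H_L$, add $h$ to the density on $|x|<\varepsilon$. The density stays positive if $h$ is small. The mass, the center of mass and the inertia tensor do not change, because $h$ is orthogonal on this ball to the polynomials of degree at most two. The exterior potential changes by a function $\psi_h$ that depends linearly on $h$. If $h$ is homogeneous of degree $l$, then $\psi_h=\kappa_l\,h(x)/|x|^{2l+1}$ with a constant $\kappa_l>0$.

A relative equilibrium with angular speed $\omega$ is a critical point $(q,e)$ of $U(q)+\frac12\omega^2I(q,e)$. Here $e$ is a unit vector, and $I(q,e)$ is the moment of inertia of the system about the axis with direction $e$ through its center of mass. This function is
\begin{equation}\label{space}
G(q,e)+\sum_jm_j\psi_h(q_j),
\end{equation}
where $G$ depends on the masses and on $\omega$, but not on $h$. The function $G$ is definable, since the Kelvin transform of the unperturbed potential is analytic near the closed ball of radius $1/R$.

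\begin{lem}\label{interp}
If $L\ge2p+2$, the values and gradients of $\psi_h$ at any $p$ distinct points of $|x|>R$ can be prescribed arbitrarily by a choice of $h\in H_L$.
\end{lem}

\begin{proof}
By the Kelvin transform, it suffices to prescribe the values and gradients of an element of $H_L$ at distinct nonzero points $y_1,\dots,y_p$. The cone $k\cdot k=0$ in $\Cx^3$ is irreducible and spans $\Cx^3$. So it contains a basis $k^1,k^2,k^3$ such that, for each $n$, the numbers $k^n\cdot y_1,\dots,k^n\cdot y_p$ are distinct and nonzero.

By Hermite interpolation, a polynomial $f_n(z)$ of degree at most $2p+2$ and divisible by $z^3$ can take any values and first derivatives at these numbers. The harmonic polynomial $\sum_n f_n(k^n\cdot y)$ can therefore take any values and gradients at $y_1,\dots,y_p$. Its real part lies in $H_L$.
\end{proof}

\begin{thm}\label{generic}
Let $L\ge8N^2+2$. There is a closed set $Z\subset H_L$ of measure zero with the following property. If $h\notin Z$, then for all positive $m_1,\dots,m_N$ and all $\omega>0$, only finitely many configurations $q$ of the satellites occur in relative equilibria.
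\end{thm}

\begin{proof}
Suppose that infinitely many occur for some $h$, $m$ and $\omega$. By definability there is an analytic arc $(q(t),e(t))$ of critical points of (\ref{space}) with $q(t)$ not constant. Shorten it so that each $q_j(t)$ is either constant or injective, and so that different satellites trace disjoint sets. Let $S$ be the set of moving satellites and let $s=|S|\ge1$. Collect the masses, $\omega$, and the positions of the stationary satellites into a parameter $\xi$. It ranges over a space of dimension $N+1+3(N-s)\le4N-2$.

For fixed $\xi$, consider the definable set
$$ \Lambda_\xi=\left\{\left(q_S,\frac{\partial G}{\partial q_S},G\right) \ :\ \frac{\partial G}{\partial e}=0\right\}\subset\R^{3s}\times\R^{3s}\times\R ,$$
where $q_S=(q_j)_{j\in S}$ and the derivative in $e$ is taken along the sphere. Write its points as $(q_S,p_S,g)$. The contact form $dg-p_S\cdot dq_S$ pulls back to zero on every submanifold of $\{\partial G/\partial e=0\}$. Integral manifolds of this form have dimension at most $3s$, so $\dim\Lambda_\xi\le3s$.

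Choose $k=4N$ distinct points of the arc. They give points $(q_S^n,p_S^n,g^n)\in\Lambda_\xi$, for $1\le n\le k$, such that the $ks$ positions $q_j^n$ are distinct. The function (\ref{space}) is critical, and hence constant, along the arc. Therefore
\begin{gather*}
p_j^n+m_j\nabla\psi_h(q_j^n)=0 \qquad (j\in S,\ 1\le n\le k),\\
g^n+\sum_{j\in S}m_j\psi_h(q_j^n)=g^1+\sum_{j\in S}m_j\psi_h(q_j^1) \qquad (2\le n\le k).
\end{gather*}
Since $ks\le4N^2$, Lemma \ref{interp} shows that these are $3sk+k-1$ independent affine conditions on $h$.

Consider all choices of $\xi$, of $k$ points of $\Lambda_\xi$ with distinct positions, and of $h$ satisfying these conditions. They form a definable set of dimension at most
$$ (4N-2)+3sk+\dim H_L-(3sk+k-1)=\dim H_L-1 .$$
Project this set to $H_L$, take the union over all nonempty $S$, and let $Z$ be the closure. Then $Z$ has positive codimension and contains every $h$ for which finiteness fails.
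\end{proof}

The simplest case not covered by these theorems is that of one oblate spheroid among spheres. There Theorem \ref{main}(a) shows that in a continuum of relative equilibria, the spheres could only slide along circles centered on the spheroid. We expect that this cannot happen.

\begin{conj}
Theorem \ref{main}(b) remains true when exactly one body is flattened.
\end{conj}

\begin{thebibliography}{99}

\bibitem{AK} A. Albouy and V. Kaloshin, \emph{Finiteness of central configurations of five bodies in the plane}, Ann. of Math. \textbf{176} (2012), 535--588.

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem{BCGGL} J. Burgos-Garc\'ia, A. Celletti, C. Gales, M. Gidea and W.-T. Lam, \emph{Hill four-body problem with oblate bodies: an application to the Sun--Jupiter--Hektor--Skamandrios system}, J. Nonlinear Sci. \textbf{30} (2020).

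\bibitem{Chandra} S. Chandrasekhar, \emph{Ellipsoidal figures of equilibrium}, Yale University Press, 1969.

\bibitem{Chazy} J. Chazy, \emph{Sur certaines trajectoires du probl\`eme des $n$ corps}, Bull. Astron. \textbf{35} (1918), 321--389.

\bibitem{CT} Z. Chen and Z. Tong, \emph{Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem}, arXiv:2610.16107.

\bibitem{DH} Y. Deng and M. Hampton, \emph{Equilateral chains and cyclic central configurations of the planar 5-body problem}, arXiv:2112.06755.

\bibitem{vdD} L. van den Dries, \emph{A generalization of the Tarski--Seidenberg theorem, and some nondefinability results}, Bull. Amer. Math. Soc. \textbf{15} (1986), 189--193.

\bibitem{vdDM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{HM} M. Hampton and R. Moeckel, \emph{Finiteness of relative equilibria of the four-body problem}, Invent. Math. \textbf{163} (2006), 289--312.

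\bibitem{LL5} K. Liu and Y. Liu, \emph{Finiteness of planar central configurations of five bodies with positive masses}, arXiv:2610.28168.

\bibitem{LL} K. Liu and Y. Liu, \emph{Generic finiteness of planar central configurations in the Newtonian $N$-body problem}, arXiv:2612.21783.

\bibitem{Moeckel} R. Moeckel, \emph{Counting relative equilibrium configurations of the full two-body problem}, Celestial Mech. Dynam. Astronom. \textbf{130} (2018).

\bibitem{Roberts} G. E. Roberts, \emph{A continuum of relative equilibria in the five-body problem}, Phys. D \textbf{127} (1999), 141--145.

\bibitem{Rosenlicht} M. Rosenlicht, \emph{On Liouville's theory of elementary functions}, Pacific J. Math. \textbf{65} (1976), 485--492.

\bibitem{SS} T. Schmah and C. Stoica, \emph{Saari's conjecture is true for generic vector fields}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4429--4448.

\bibitem{Smale} S. Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer \textbf{20} (1998), no. 2, 7--15.

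\bibitem{T5} T. S. Tomar, \emph{Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean}, arXiv:2610.13100.

\bibitem{T6} T. S. Tomar, \emph{Finiteness of central configurations of six bodies in the plane for all positive masses}, arXiv:2612.44272.

\bibitem{Tougeron} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem{Wintner} A. Wintner, \emph{The analytical foundations of celestial mechanics}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
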